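\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\mdiv}{\operatorname{div}}
\newcommand{\pt}{\partial_t}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\iq}{\int_{Q_T}}

\title[A tissue growth model fed through its free boundary]{Global existence and incompressible limit for a model of autophagy with nutrient supplied through the free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Autophagy; cross-diffusion; Hele-Shaw problem; incompressible limit; topological changes; uniqueness}

\begin{document}

\begin{abstract}
We study the tumor growth model of Dou, Liu and Zhou in which the nutrient is prescribed on the moving boundary of the tumor. This coupling is discontinuous when two fronts collide. We construct global weak solutions of the cell density model in every dimension and show that the tumor regions converge as the pressure becomes stiff. If the net growth rate is positive, the limit solves the two-species free boundary problem, with both Dirichlet conditions. That problem therefore has global solutions, with no restriction on topological changes. In the well-mixed case we also prove that the solution is unique for all time.
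\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega_0\subset\RN$ be a bounded open set with Lipschitz boundary, let $T>0$, and put $Q_T=\RN\times(0,T)$. We are concerned with the system
\begin{align}
\pt n_1-\mdiv(n_1\nabla p)&=G(d)n_1-K_1(d)n_1+K_2(d)n_2\equiv R_1&&\text{in }Q_T,\label{e1}\\
\pt n_2-\mdiv(n_2\nabla p)&=(G(d)-D)n_2+K_1(d)n_1-K_2(d)n_2\equiv R_2&&\text{in }Q_T,\label{e2}\\
-\Delta d&=-\psi(d)n+an_2&&\text{in }\Omega(t),\label{e3}\\
d&=d_B&&\text{outside }\Omega(t),\label{e4}\\
(n_1,n_2)|_{t=0}&=(n_{01},n_{02})&&\text{in }\RN,\label{e5}
\end{align}
where
\[
n=n_1+n_2,\qquad p=n^\gamma,\quad\gamma\ge1,\qquad\Omega(t)=\{n(\cdot,t)>0\}.
\]
The system is due to Dou, Liu and Zhou \cite{DLZ}. Here $n_1$ and $n_2$ are the densities of normal and autophagic cells, $d$ is the nutrient, and $\Omega(t)$ is the tumor. The cells grow at rate $G$, switch type at rates $K_1,K_2$, and consume nutrient at rate $\psi$. Autophagic cells release nutrient at rate $a$ and pay for it with an additional death rate $D$. Conditions \eqref{e3}--\eqref{e4} describe a tumor in a well-stirred medium. They are known as the \emph{in vitro} nutrient model; see \cite{PTV,FLYZ}.

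Letting $\gamma\to\infty$ formally, the authors of \cite{DLZ} arrived at a free boundary problem for $\Omega(t)$, $p$, $d$ and the fraction $\eta=n_2/n$:
\begin{equation}\label{fb}
\left\{
\begin{aligned}
-\Delta p&=G(d)-D\eta,\qquad -\Delta d=a\eta-\psi(d)&&\text{in }\Omega(t),\\
\pt\eta-\nabla p\cdot\nabla\eta&=f(\eta,d)&&\text{in }\Omega(t),\\
p&=0,\qquad d=d_B,\qquad V=|\nabla p|&&\text{on }\partial\Omega(t).
\end{aligned}\right.
\end{equation}
Here $V$ is the normal velocity and
\[
f(\eta,d)=K_1(d)(1-\eta)-K_2(d)\eta-D\eta(1-\eta).
\]
They analyzed \eqref{fb} under the assumptions that the net growth rate is non-negative and that a smooth solution exists.

The rigorous theory began with the work of Liu and Xu \cite{LX}, who proved existence and passed to the incompressible limit when the nutrient solves a parabolic equation on a \emph{fixed} domain. Two questions remained, and both are stated in \cite[Section 2.2]{DLZ}. Is the incompressible limit really a solution of \eqref{fb}? Is \eqref{fb} well posed? Even local existence is left open there. The local theory of Chen and Friedman \cite{CF} for models with several species relies on surface tension.

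For one species, the incompressible limit goes back to \cite{PQV}. Its geometric form and the convergence of the supports were obtained in \cite{MPQ}, and the convergence of the free boundaries in \cite{TZ}. The fine structure of the limiting flow is studied in \cite{CKM}. For several species, weak solutions and their limits were obtained in \cite{GPS,PX,BPPS,LX,D,J1}, and Lagrangian solutions in \cite{J2}. In these works the nutrient is either absent or governed by an equation on a fixed domain. For \eqref{e3}--\eqref{e4} with general data, we know of no earlier result on global existence, on the incompressible limit, or on uniqueness past a singularity, even for one species.

The obstacle is that the solution of a Dirichlet problem does not depend continuously on the measure of its domain. Small holes or a thin slit are invisible to the density, yet they can change $d$ by an amount of order one \cite{CM}. So can a region of very low density. The known compactness results for $n$ and $\nabla p$ therefore say nothing about $d$. For the same reason $d$ may jump in time when fronts collide, which obstructs the usual Gronwall argument for uniqueness.

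Our remedy is to compare the tumor with itself at a slightly later time. Let $w$ be the time integral of the limit pressure, and suppose that the growth rate is at least $g_*>0$. The central estimate is
\begin{equation}\label{key}
g_*(t'-t)\,\phi\le w(\cdot,t')\qquad\text{for }t'>t .
\end{equation}
It holds for every $\phi\ge0$ in $H^1(\RN)$ that satisfies $-\Delta\phi\le1$ and vanishes \emph{almost everywhere} outside $\Omega(t)$. Thus an obstacle of measure zero can influence the Dirichlet problem for one instant only.

We now define weak solutions. Set
\[
\vp_\gamma(s)=\frac{\gamma}{\gamma+1}s^{\gamma+1}\quad(\gamma<\infty),\qquad
\vp_\infty(s)=\begin{cases}0&\text{if }0\le s<1,\\ [0,\infty)&\text{if }s=1.\end{cases}
\]
If $\gamma<\infty$ and $v=\vp_\gamma(n)$, then $n_i\nabla p=(n_i/n)\nabla v$, with the quotient taken to be $0$ where $n=0$. If $\gamma=\infty$, then $v$ is the pressure.

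\begin{defn}\label{def}
Let $1\le\gamma\le\infty$. We call $(n_1,n_2,v,d)$ a weak solution to \eqref{e1}--\eqref{e5} if:
\begin{enumerate}
\item[\textup{(D1)}] all four functions are non-negative and bounded, $n_1,n_2,v$ have bounded support, $v\in L^2(0,T;H^1(\RN))$, and $v\in\vp_\gamma(n)$ a.e.;
\item[\textup{(D2)}] for $i=1,2$, the map $t\mapsto n_i(t)$ is weak$^*$ continuous, $n_i(0)=n_{0i}$, and
\[
\pt n_i-\mdiv\left(\frac{n_i}{n}\nabla v\right)=R_i\quad\text{in the sense of distributions};
\]
\item[\textup{(D3)}] for a.e.\ $t$ we have $d(t)-d_B\in H^1_0(\Omega(t))$ and \eqref{e3} holds weakly, where
\begin{equation}\label{om}
w(x,t)=\int_0^tv(x,s)\,ds,\qquad\Omega(t)=\Omega_0\cup\{w(\cdot,t)>0\}.
\end{equation}
\end{enumerate}
When only \textup{(D1)} and \textup{(D2)} hold, we say that $(n_1,n_2,v)$ solves the cell equations with nutrient $d$.
\end{defn}

Functions in $H_0^1$ are always extended by zero. Adding the two equations in (D2) gives
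\begin{equation}\label{tot}
\pt n-\Delta v=R\equiv G(d)n-Dn_2,\qquad \Delta w(t)=n(t)-n(0)-\int_0^tR\,ds .
\end{equation}
Hence $w$ is Lipschitz continuous, and the sets $\Omega(t)$ are open and increase with $t$. We shall see that $\Omega(t)=\{n(t)>0\}$ up to a null set.

\begin{thm}\label{th1}
Assume:
\begin{enumerate}
\item[\textup{(H1)}] $G,K_1,K_2,\psi$ are locally Lipschitz on $[0,\infty)$, and $K_1,K_2\ge0$;
\item[\textup{(H2)}] $D,a>0$ and $d_B\ge0$ are constants, $\psi$ is increasing, $\psi(0)=0$, and $\psi(d_*)=a$ for some $d_*$;
\item[\textup{(H3)}] $n_{01},n_{02}\ge0$ are measurable and $n_{01}+n_{02}=\chi_{\Omega_0}$.
\end{enumerate}
Then \eqref{e1}--\eqref{e5} has a weak solution for each $\gamma\in[1,\infty)$.
\end{thm}

Put
\[
L=\max\{d_B,d_*\},\qquad M=D+\max_{[0,L]}|G| .
\]
The nutrient always lies in $[0,L]$, so that $R=gn$ with $|g|\le M$. Necrosis is excluded by the strict form of the sign assumption in \cite{DLZ}:
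\begin{equation}\label{pos}
R\ge g_*n\quad\text{a.e.\ in }Q_T\text{, for some constant }g_*>0 .
\end{equation}

\begin{thm}\label{th2}
Assume \textup{(H1)--(H3)}. Let $(n_1^k,n_2^k,v_k,d_k)$ be any weak solutions with finite exponents $\gamma_k\to\infty$, and let $\Omega_k(t)$ be their tumor regions. Along a subsequence,
\[
n_i^k(t)\to n_i(t)\ \text{weak$^*$ for each }t,\qquad v_k\to v\ \text{in }L^2(0,T;H^1(\RN)),\qquad d_k-d\to0\ \text{in }L^1(Q_T),
\]
and the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] The limit solves the cell equations with $\gamma=\infty$. For every $t$ we have $|\partial\Omega(t)|=0$, $|\Omega_k(t)\triangle\Omega(t)|\to0$, and $\overline{\Omega_k(t)}\to\overline{\Omega(t)}$ in the Hausdorff distance. For a.e.\ $t$, equation \eqref{e3} holds, $d-d_B\in H^1(\RN)$, and $d=d_B$ a.e.\ outside $\Omega(t)$.
\item[\textup{(ii)}] If the limit satisfies \eqref{pos}, then it is a weak solution with $\gamma=\infty$. Moreover, $n(t)=\chi_{\Omega(t)}$ for every $t$, and for a.e.\ $t$
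\begin{equation}\label{geo}
v,\ d-d_B\in H^1_0(\Omega(t)),\qquad -\Delta v=G(d)-Dn_2,\quad-\Delta d=an_2-\psi(d)\quad\text{in }\Omega(t).
\end{equation}
Finally, $\partial\Omega_k(t)\to\partial\Omega(t)$ in the Hausdorff distance for all but countably many $t$.
\end{enumerate}
\end{thm}

In case (ii), the functions $p=v$, $\eta=n_2$ and $d$ solve \eqref{fb}. Indeed, (D2) and \eqref{geo} give the transport equation for $\eta$, and $\pt\chi_{\Omega(t)}=\Delta p+R$ is the weak form of $V=|\nabla p|$. In particular, \emph{if $G>D$ on $[0,L]$, then \eqref{fb} has a solution on any time interval, in any dimension, for any measurable initial fraction.}

This also covers models in which autophagic cells have a negative net growth rate. Suppose that $0\le\eta_-<\eta_+\le1$, that $\eta_-\le n_{02}\le\eta_+$ in $\Omega_0$, that $\psi(d_-)=a\eta_-$ with $d_-\le d_B$, and that
\[
f(\eta_-,s)\ge0\ge f(\eta_+,s),\qquad G(s)>D\eta_+\qquad\text{for }s\in[d_-,L].
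\]
Write $\ell=\eta_+-\eta_-$. In the unknowns $(\eta_+n-n_2)/\ell$, $(n_2-\eta_-n)/\ell$ and $d-d_-$ the system keeps its form, with $(G,D,K_1,K_2,\psi,a)$ replaced by
\[
\big(G-D\eta_-,\ D\ell,\ f(\eta_-,\cdot)/\ell,\ -f(\eta_+,\cdot)/\ell,\ \psi-a\eta_-,\ a\ell\big).
\]
The new coefficients satisfy $G>D$, so \eqref{fb} again has a global solution.

Suppose next that $K_1,K_2$ are constants and that $n_{02}=\eta_0\chi_{\Omega_0}$ for a constant $\eta_0$. Let $\eta(t)$ solve $\eta'=f(\eta)$ with $\eta(0)=\eta_0$. We call a solution \emph{well mixed} if $n_2=\eta(t)n$. This class contains the regime in which the growth of the tumor is computed in \cite{DLZ}. For $\eta_0=K_1=0$ it is the usual in vitro model with one species.

\begin{thm}\label{th3}
In this situation, under \textup{(H1)--(H3)}, there is at most one well-mixed weak solution with $\gamma=\infty$ that satisfies \eqref{pos}. Assume further:
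\begin{enumerate}
\item[\textup{(H4)}] there is $d_-\in[0,d_B]$ such that $\psi(d_-)\le a\eta(t)$ and $G(s)>D\eta(t)$ for all $s\in[d_-,L]$ and $t\in[0,T]$.
\end{enumerate}
Then this solution exists. Well-mixed solutions also exist for each finite $\gamma$, and they converge to it as in Theorem \ref{th2} without passing to a subsequence.
\end{thm}

No regularity of the free boundary is assumed in Theorem \ref{th3}, so uniqueness persists through collisions and the filling of holes. Two questions are not settled here. We do not prove uniqueness when the fraction varies in space. Also, without \eqref{pos} we obtain \eqref{e4} only almost everywhere, because we cannot rule out fronts that touch and then stop.

Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 2, 3 and 4, respectively.

\section{Existence for finite $\gamma$ and proof of Theorem \ref{th1}}

Unless stated otherwise, $c$ and $C$ depend only on the data and not on $\gamma$. We first collect some known facts. For the first lemma see \cite{V}. Its last inequality is a special case of the estimate of Aronson and Caffarelli \cite{AC}.

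\begin{lem}\label{pme}
Let $\gamma<\infty$ and $g\in L^\infty$. Consider $\pt n-\Delta\vp_\gamma(n)=gn$ with bounded, non-negative, compactly supported data, either in $\RN$ or in a ball with the no-flux condition.
\begin{enumerate}
\item[\textup{(i)}] There is a unique bounded solution with $v=\vp_\gamma(n)\in L^2(0,T;H^1)$. It is continuous in time with values in $L^1$, and it is non-decreasing with respect to $g$ and the initial datum. With $\Phi_\gamma(s)=\int_0^s\vp_\gamma$,
\begin{equation}\label{en}
\int\Phi_\gamma(n(T))+\iq|\nabla v|^2=\int\Phi_\gamma(n(0))+\iq gnv .
\end{equation}
\item[\textup{(ii)}] In $\RN$ with $g=0$, the solution is continuous for $t>0$, and $t^{1/\gamma}n$ is non-decreasing in $t$. If $n(x_0,\tau)=0$, then
\[
\int_{B_r(x_0)}n(x,0)\,dx\le C(N,\gamma)\,\tau^{-1/\gamma}r^{N+2/\gamma}\quad\text{for all }r>0 .
\]
\end{enumerate}
\end{lem}

For a bounded open set $A$, let $\Gr_AF\in H_0^1(A)$ solve $-\Delta\Gr_AF=F$ in $A$, and put $u_A=\Gr_A1$. We use the following standard properties freely.
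\begin{itemize}
\item $u_A$ is positive in $A$, increases with $A$, and satisfies $-\Delta u_A\le1$ in $\RN$.
\item If $\phi\in H^1(\RN)$ and $|\phi|$ is bounded by a function in $H_0^1(A)$, then $\phi\in H^1_0(A)$.
\item A Lipschitz function on $\RN$ that vanishes outside $A$ belongs to $H_0^1(A)$.
\item If $0\le\phi\in H^1(\RN)$ and $-\Delta\phi\ge F$ in $A$, then $\phi\ge\Gr_AF$. If $\phi\in H_0^1(A)$ and $-\Delta\phi\le F$ in $A$, then $\phi\le\Gr_AF$.
\end{itemize}

\begin{lem}\label{nut}
Let $A$ be an open subset of a fixed ball and let $0\le n_1,n_2\le C$. Then $-\Delta d=an_2-\psi(d)n$ has a unique solution $d=d[A,n_1,n_2]\ge0$ in $d_B+H_0^1(A)$. It satisfies $d\le L$, $\|\nabla d\|_2\le C$ and $|d-d_B|\le Cu_A$. Furthermore,
\begin{align}
\big|d[A',n_1,n_2]-d[A,n_1,n_2]\big|&\le C(u_{A'}-u_A)\qquad\text{if }A\subset A',\label{n1}\\
\big\|d[A,n_1,n_2]-d[A,n_1',n_2']\big\|_{H^1}^2&\le C\sum_i\|n_i-n_i'\|_{H^{-1}(\RN)} .\label{n2}
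\end{align}
\end{lem}

\begin{proof}
Replace $\psi$ by a constant on each side of $[0,L]$ and minimize the associated strictly convex energy. Testing with $d^-$ and $(d-L)^+$ shows $0\le d\le L$. Uniqueness follows from the monotonicity of $\psi$. Since $|\Delta d|\le C$ in $A$, the next two bounds follow.

Let $d,d'$ be the solutions on $A,A'$. By Kato's inequality $|d-d'|$ is subharmonic in $A$, while $u_{A'}-u_A$ is harmonic there. Also
\[
\big(|d-d'|-C(u_{A'}-u_A)\big)^+\le|d-d_B|+Cu_A\in H_0^1(A).
\]
The maximum principle gives \eqref{n1}.

For \eqref{n2}, let $d,d'$ be the two solutions and test with $e=d-d'$. By monotonicity,
\[
\|\nabla e\|_2^2\le a\int(n_2-n_2')e-\int(n-n')\psi(d')e .
\]
Both $e$ and $\psi(d')e$ are bounded in $H^1(\RN)$.
\end{proof}

From now on, the nutrient in the cell equations takes values in $[0,L]$.

\begin{lem}\label{bd}
Let $\gamma<\infty$. Every solution of the cell equations is supported in a fixed ball and satisfies
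\[
\|n^\gamma\|_\infty+\|\nabla v\|_{L^2(Q_T)}+\|w\|_{W^{1,\infty}(Q_T)}\le C,\qquad\|n_i(t)-n_i(s)\|_{H^{-1}}\le C|t-s|^{1/2}.
\]
The same holds for any bounded, compactly supported initial data, with constants depending on the support and on $\|n(0)^\gamma\|_\infty$.
\end{lem}

\begin{proof}
Let $\bar p=\frac M{2N}(\rho^2e^{2Mt/N}-|x|^2)^+$, with $\rho$ so large that $\bar p(0)\ge n(0)^\gamma$. A direct computation shows that $\bar p^{1/\gamma}$ solves the equation in Lemma \ref{pme} with $g=M+\frac{2M}{N\gamma}$. Hence $n^\gamma\le\bar p$. The other bounds follow from \eqref{en}, \eqref{tot} and (D2).
\end{proof}

The next two lemmas adapt the energy method of \cite{PX,LX}; see also \cite{D,J1}.

\begin{lem}\label{comp}
Let $0\le n\le1$, $v\in L^2(0,T;H^1)$ and $R\in L^2(Q_T)$ satisfy $\pt n-\Delta v=R$. If $\zeta\in L^2(0,T;H^1)$ has bounded support and $(1-n)\zeta=0$, then $\iq\nabla v\cdot\nabla\zeta=\iq R\zeta$.
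\end{lem}

\begin{proof}
We may assume that $\zeta\ge0$ and that $\zeta$ vanishes near $t=0$ and $t=T$. Then
\[
\frac1\ve\iq\big(n(t\pm\ve)-n(t)\big)\zeta(t)\le0 .
\]
The difference quotients converge to $\pm\pt n$ in $L^2_{\rm loc}(0,T;H^{-1})$. Hence $\int_0^T\langle\pt n,\zeta\rangle\,dt=0$.
\end{proof}

\begin{lem}\label{cell}
Let $(n_1^k,n_2^k,v_k)$ solve the cell equations with nutrients $d_k$ and finite exponents $\gamma_k$, and suppose $d_k-d\to0$ in $L^1(Q_T)$. Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $\gamma_k=\gamma$ is fixed, and the initial data are uniformly bounded, have a common compact support, and converge in $L^1$;
\item[\textup{(b)}] $\gamma_k\to\gamma=\infty$, and the initial data are those of \textup{(H3)}.
\end{enumerate}
Then, along a subsequence, $n_i^k\to n_i$ in $C([0,T];H^{-1})$ and $v_k\to v$ in $L^2(0,T;H^1)$. The limit solves the cell equations with exponent $\gamma$ and nutrient $d$.
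\end{lem}

\begin{proof}
By Lemma \ref{bd} we may assume that $n_i^k\to n_i$ in $C([0,T];H^{-1})$ and that $v_k\rightharpoonup v$ in $L^2(0,T;H^1)$. Thus $n_i^kv_k\to n_iv$ weak$^*$ in $L^\infty$. As $d_k$ converges strongly, the reaction terms converge weak$^*$ to $R_1,R_2$, and
\begin{equation}\label{rv}
\iq R^kv_k\to\iq Rv .
\end{equation}

Write $n_k=n_1^k+n_2^k$. In case (a), Minty's argument gives $v=\vp_\gamma(n)$. We use \eqref{en} for $n_k$ and for $n$, together with \eqref{rv} and the convexity of $\Phi_\gamma$, to get
\begin{equation}\label{ls}
\limsup_k\iq|\nabla v_k|^2\le\iq|\nabla v|^2 .
\end{equation}
In case (b), the bound $n_k^{\gamma_k}\le C$ shows that $n\le1$ and that $(1-n_k)v_k\to0$ uniformly. Hence $v\in\vp_\infty(n)$. Since $\Phi_{\gamma_k}(1)\to0$, inequality \eqref{ls} now follows from \eqref{en}, \eqref{rv} and Lemma \ref{comp} with $\zeta=v$.

In both cases $v_k\to v$ strongly, and we may assume a.e.\ convergence. Then $n_k\to n>0$ a.e.\ on $\{v>0\}$, so $n_i^k/n_k\to n_i/n$ weak$^*$ on this set. Outside it $\nabla v=0$ a.e. Therefore the fluxes in (D2) converge weakly to $(n_i/n)\nabla v$.
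\end{proof}

We turn to the supports. For $0\le s\le t$ set $z_s(x,t)=\int_s^te^{-M\tau}v(x,\tau)\,d\tau$. By \eqref{tot},
\begin{equation}\label{z}
\Delta z_s(t)=e^{-Mt}n(t)-e^{-Ms}n(s)+\int_s^te^{-M\tau}(M-g)n\,d\tau .
\end{equation}
The last term is non-negative, and $e^{-MT}w\le z_0\le w$. Since $\Delta z_0=0$ a.e.\ on $\{z_0=0\}$, we obtain, for every $\gamma\le\infty$,
\begin{equation}\label{out}
n(t)=0\quad\text{a.e.\ outside }\Omega(t).
\end{equation}

\begin{lem}\label{nd}
Let $1\le\beta\le\gamma<\infty$. There is $c_\beta>0$, independent of $\gamma$, such that every solution of the cell equations has the following property. If $s<t$, $B_r(x_0)\cap\Omega(s)=\emptyset$ and
\[
w(\cdot,t)\le c_\beta\left(\frac{r^{2+2\beta}}{t-s}\right)^{1/\beta}\quad\text{in }B_r(x_0),
\]
then $B_{r/4}(x_0)\cap\Omega(t)=\emptyset$.
\end{lem}

\begin{proof}
Take $x_0=0$ and write $z=z_s$. By \eqref{z} and \eqref{out}, $n\le C\Delta z$ in $B_r\times(s,t)$. By Lemma \ref{bd}, $v\le Cn^{1+\beta}$. Hence
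\[
\partial_\tau z\le C_1(\Delta z)^{1+\beta},\qquad\Delta z\ge0,
\]
where $C_1$ depends on $\beta$ but not on $\gamma$.

Let $\rho(\tau)$ decrease linearly from $r/2$ to $r/4$ on $[s,t]$. Put $\xi=(|x|-\rho(\tau))^+$ and $Z=K\xi^3$. In $B_r$ we have
\[
0\le\Delta Z\le3(N+1)K\xi,\qquad\partial_\tau Z=\frac{3Kr\xi^2}{4(t-s)},\qquad\xi\le r .
\]
Thus $\partial_\tau Z\ge C_1(\Delta Z)^{1+\beta}$ if $K^\beta=c\,r^{2-\beta}/(t-s)$ with $c$ small. On $\partial B_r$ we have $Z\ge Kr^3/8$. If $c_\beta$ is small, it follows that $y=z-Z\le0$ on the parabolic boundary of $B_r\times(s,t)$.

By the mean value theorem, $\partial_\tau y\le\alpha\Delta y$ for a bounded function $\alpha\ge0$. Therefore
\[
\partial_\tau y-(\alpha+\ve)\Delta y\le\ve\|\Delta y\|_\infty\quad\text{for each }\ve>0.
\]
Since $y\in W^{2,1}_{N+1}$, the maximum principle for strong solutions \cite[Theorem 7.1]{L} gives $y\le\ve T\|\Delta y\|_\infty$. Hence $z\le Z$, and $z(\cdot,t)$ vanishes in $B_{r/4}$.
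\end{proof}

\begin{lem}\label{exp}
Let $\gamma<\infty$. For every solution of the cell equations, $n(t)>0$ a.e.\ in $\Omega(t)$, and
\[
\overline{\Omega(t)}\subset\Omega(t')\quad\text{whenever }t<t' .
\]
\end{lem}

\begin{proof}
In this proof the constants may depend on $\gamma$, $t$ and $t'$. Let $U_s$ solve $\partial_\tau U_s=\Delta\vp_\gamma(U_s)$ with $U_s(0)=n(s)$. Comparison with the case $g=-M$ yields
\begin{equation}\label{sub}
n(x,s+\sigma)\ge e^{-M\sigma}U_s\big(x,\tau(\sigma)\big),\qquad\tau(\sigma)=\frac{1-e^{-\gamma M\sigma}}{\gamma M}.
\end{equation}
By the monotonicity in Lemma \ref{pme}(ii), $U_s(\tau)>0$ a.e.\ on $\{n(s)>0\}$. This proves the first assertion.

Let $x_0\notin\Omega(t')$, so that $w(x_0,t')=0$. By \eqref{sub} and the continuity of $U_s$ and $w$, we have $U_s(x_0,\tau(t'-t))=0$ for all $s\le t$. Lemma \ref{pme}(ii) gives
\[
\int_{B_r(x_0)}n(s)\le Cr^{N+2/\gamma}\qquad\text{for }0\le s\le t,\ r>0 .
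\]
Taking $s=0$ and recalling that $\Omega_0$ is Lipschitz, we find $x_0\notin\overline{\Omega_0}$.

By \eqref{z}, the non-negative function $z_0(t)$ is subharmonic near $x_0$, and $\int_{B_r(x_0)}\Delta z_0(t)\le Cr^{N+2/\gamma}$ for small $r$. It vanishes at $x_0$. Its mean over $\partial B_r(x_0)$ is therefore at most $Cr^{2+2/\gamma}$, and subharmonicity gives
\[
w(\cdot,t)\le Cr^{2+2/\gamma}\quad\text{in }B_r(x_0),\qquad r\le r_0 .
\]
Now apply Lemma \ref{nd} with $\beta=\gamma$. There is $\sigma>0$, independent of $r\le r_0$, such that
\[
B_r(x_0)\cap\Omega(s)=\emptyset\quad\Longrightarrow\quad B_{r/4}(x_0)\cap\Omega(\min\{s+\sigma,t\})=\emptyset .
\]
Starting from $s=0$, we reach $x_0\notin\overline{\Omega(t)}$ in finitely many steps.
\end{proof}

Write $u(t)=u_{\Omega(t)}$. This function increases with $t$, so
\begin{equation}\label{rc}
\lim_{t'\downarrow t}u(t')=u(t)\quad\text{for all but countably many }t .
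\end{equation}
The following lemma serves for both Theorem \ref{th1} and Theorem \ref{th2}.

\begin{lem}\label{main}
Let $(n_1^k,n_2^k,v_k)$ solve the cell equations with the data in \textup{(H3)}, nutrients $d_k$, and finite exponents that are either fixed or tend to infinity. Put $\hat d_k(t)=d[\Omega_k(t),n_1^k(t),n_2^k(t)]$. Then
\begin{equation}\label{bv}
\|\hat d_k(t)-\hat d_k(s)\|_1\le C\int\big(u_k(t)-u_k(s)\big)dx+C(t-s)^{1/4},\qquad s<t.
\end{equation}
Suppose $d_k-\hat d_k\to0$ in $L^1(Q_T)$. Then, along a subsequence, $d_k-d\to0$ in $L^1(Q_T)$ for some $d$, the conclusions of Lemma \ref{cell} hold, and:
\begin{enumerate}
\item[\textup{(i)}] for every $t$ and all large $k$, $\Omega_k(t)$ contains any given compact subset of $\Omega(t)$ and is contained in any given neighborhood of $\overline{\Omega(t)}$;
\item[\textup{(ii)}] for a.e.\ $t$, we have $d(t)-d_B\in H^1(\RN)$, equation \eqref{e3} holds, and there is $\phi\in H^1(\RN)$ with
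\[
|d(t)-d_B|\le C\phi,\qquad-\Delta\phi\le1\ \text{in }\RN,\qquad\phi=0\ \text{outside }\overline{\Omega(t)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Estimate \eqref{bv} follows from \eqref{n1}, \eqref{n2} and Lemma \ref{bd}. The function $t\mapsto\int u_k(t)$ is monotone and bounded. Hence
\[
\int_0^{T-\sigma}\|\hat d_k(t+\sigma)-\hat d_k(t)\|_1\,dt\le C\sigma^{1/4}.
\]
As $\hat d_k-d_B$ is bounded in $L^\infty(0,T;H^1)$ and supported in a fixed ball, it is precompact in $L^1(Q_T)$. So Lemma \ref{cell} applies. By Lemma \ref{bd}, $w_k\to w$ uniformly.

The first inclusion in (i) is now clear. If $B_r(x_0)$ does not meet $\Omega(t)$, then $w_k(t)\to0$ uniformly there. Lemma \ref{nd}, with $\beta=1$ and $s=0$, shows that $B_{r/4}(x_0)\cap\Omega_k(t)=\emptyset$ for large $k$. All the sets lie in a fixed ball, so a finite covering gives the second inclusion.

Along a subsequence, $\hat d_k(t)-d(t)\to0$ strongly in $L^1$ and weakly in $H^1$ for a.e.\ $t$. Fix such a $t$. By (i), any function in $C_0^\infty(\Omega(t))$ is a test function for $\hat d_k(t)$ when $k$ is large. This gives \eqref{e3}. For $\phi$ take any weak limit point of $u_k(t)$ in $H^1$.
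\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We first solve the cell equations with a frozen nutrient.

\begin{clm}\label{fro}
Let $0\le d^0\le L$, and let $d^0-d_B\in H^1(\RN)$ have compact support. Then the cell equations with nutrient $d^0(x)$ have a solution for any bounded, non-negative, compactly supported initial data.
\end{clm}

Mollify the initial data at scale $1/b$, where $b\ge1$, and fix a large ball $B$. Under (H1)--(H2), \cite[Theorem 1.2]{LX} provides a bounded, non-negative weak solution of \eqref{e1}--\eqref{e2} in $B$ with no-flux conditions, coupled to
\[
b\,\pt d-\Delta d=-\psi(d)n+an_2,\qquad d|_{\partial B}=d_B,\qquad d(0)=d^0 .
\]
It satisfies $0\le d\le L$ and $n^{(\gamma+1)/2}\in L^2(0,T;H^1(B))$. The barrier in Lemma \ref{bd} keeps $n$ away from $\partial B$, so the cell equations hold in $\RN$. Testing the nutrient equation with $d-d^0$ gives $\|d(t)-d^0\|_2^2\le C/b$. Let $b\to\infty$ and use Lemma \ref{cell}(a). This proves the claim.

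Now set $t_j=jT/k$. On $[t_j,t_{j+1}]$ apply the claim, successively in $j$, with the nutrient
\[
d_k=d[\Omega_k(t_j),n_1^k(t_j),n_2^k(t_j)]=\hat d_k(t_j).
\]
This produces a solution of the cell equations on $[0,T]$. By \eqref{bv}, $\|d_k-\hat d_k\|_{L^1(Q_T)}\le Ck^{-1/4}$, so Lemma \ref{main} applies.

Only the boundary condition remains. Let $\phi$ be as in Lemma \ref{main}(ii). By Lemma \ref{exp}, applied to the limit, $\phi$ has compact support in $\Omega(t')$ for each $t'>t$. Thus $\phi\le u(t')$. By \eqref{rc}, $|d(t)-d_B|\le Cu(t)$ for a.e.\ $t$, and so $d(t)-d_B\in H_0^1(\Omega(t))$.
\end{proof}

\section{The incompressible limit and proof of Theorem \ref{th2}}

The constants in Lemma \ref{exp} depend on $\gamma$, and for $\gamma=\infty$ a front can stop. We therefore study the limit equations directly. In the next three lemmas, $(n_1,n_2,v)$ is any solution of the cell equations with $\gamma=\infty$ and the data in (H3).

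\begin{lem}\label{por}
In the sense of distributions,
\begin{equation}\label{ka}
\Delta v+R\chi_{\{v>0\}}\ge0,\qquad\pt n\ge R\chi_{\{v=0\}} .
\end{equation}
For every $t$ we have $n(t)\ge e^{-Mt}$ a.e.\ in $\Omega(t)$ and $|\partial\Omega(t)|=0$. If \eqref{pos} holds, then $n(t)=\chi_{\Omega(t)}$.
\end{lem}

\begin{proof}
Use Lemma \ref{comp} with $\zeta=\xi\min\{v/\ve,1\}$, where $0\le\xi\in C_0^\infty(Q_T)$. Drop the non-negative term containing $|\nabla v|^2$ and let $\ve\to0$. This gives the first inequality in \eqref{ka}. The second follows from \eqref{tot}.

Thus $e^{Mt}n$ is non-decreasing in time, and under \eqref{pos} so is $n$. For a.e.\ $x\in\Omega(t)$, either $n(x,0)=1$, or $n(x,s)=1$ on a set of times $s<t$ of positive measure. Together with \eqref{out}, this proves both statements about $n(t)$.

For the boundary we use the classical porosity argument \cite{C}. Let $z=z_0(t)$. By \eqref{z}, $|\Delta z|\le C$ everywhere, and $\Delta z\ge e^{-2MT}$ in $\{z>0\}\setminus\overline{\Omega_0}$. Let $x_0\in\partial\Omega(t)\setminus\overline{\Omega_0}$ and let $r$ be small. Apply the maximum principle to $z-e^{-2MT}|x-y|^2/(2N)$ in $B_r(y)\cap\{z>0\}$, where $z(y)>0$, and let $y\to x_0$. We get $\sup_{B_r(x_0)}z\ge cr^2$.

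Harnack's inequality gives $z(x)\le C\operatorname{dist}(x,\{z=0\})^2$. So $B_{2r}(x_0)\cap\Omega(t)$ contains a ball of radius $cr$, and $x_0$ is not a density point of $\partial\Omega(t)$. Since $|\partial\Omega_0|=0$, we conclude that $|\partial\Omega(t)|=0$.
\end{proof}

We come to the estimate \eqref{key}.

\begin{lem}\label{K}
Assume \eqref{pos}. Let $0\le\phi\in H^1(\RN)$ satisfy $-\Delta\phi\le1$ in $\RN$ and $\phi=0$ a.e.\ outside $\Omega(t)$. Then, for each $t'>t$,
\[
g_*(t'-t)\phi\le w(t')\qquad\text{and}\qquad\phi\le u(t').
\]
In particular, $\Omega(t')=\{w(t')>0\}$ for $t'>0$.
\end{lem}

\begin{proof}
Put $\lambda=g_*(t'-t)$ and $W=w(t')-w(t)\ge0$. The function $\Delta W$ is bounded. Since $n=1$ a.e.\ in $\Omega(t)$ at all times in $[t,t']$, equation \eqref{tot} gives
\[
-\Delta W=\int_t^{t'}R\,ds\ge\lambda\quad\text{a.e.\ in }\Omega(t).
\]
The function $\zeta=(\lambda\phi-W)^+$ belongs to $H^1(\RN)$ and vanishes a.e.\ outside $\Omega(t)$. Hence
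\[
\int|\nabla\zeta|^2\le\int(\lambda+\Delta W)\zeta\le0 .
\]
This proves the first inequality. It implies $\phi\in H_0^1(\Omega(t'))$, and the second inequality follows. For the last assertion take $t=0$ and $\phi=u_{\Omega_0}$.
\end{proof}

\begin{lem}\label{pr}
Assume \eqref{pos}. Then $v(t)=\Gr_{\Omega(t)}R(t)$ for a.e.\ $t$. Moreover, $\partial\Omega(t)=\partial\overline{\Omega(t)}$ for all but countably many $t$.
\end{lem}

\begin{proof}
Apply Lemma \ref{comp} with smooth $\zeta$ supported in the open set $\{(x,t)\in Q_T:x\in\Omega(t)\}$. It shows that $-\Delta v=R$ in $\Omega(t)$ for a.e.\ $t$. By \eqref{ka}, Lemma \ref{K} applies to $\phi=v(t)/M$ for a.e.\ $t$. With \eqref{rc} it yields $v(t)\le Mu(t)$, so $v(t)\in H^1_0(\Omega(t))$.

Suppose $t<T$ and $\partial\Omega(t)\ne\partial\overline{\Omega(t)}$. Then there is a ball $B$ with rational center and radius such that $B\subset\overline{\Omega(t)}$ and $B\not\subset\Omega(t)$. Since $|\partial\Omega(t)|=0$, Lemma \ref{K} applies to $u_B$. It gives $B\subset\Omega(t')$ for all $t'>t$. Thus $t=\inf\{t':B\subset\Omega(t')\}$, and there are only countably many such numbers.
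\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By (D3) we have $d_k=\hat d_k$, so Lemma \ref{main} applies. It gives the stated convergences. Together with $|\partial\Omega(t)|=0$ from Lemma \ref{por}, it also gives part (i).

Assume \eqref{pos}. The function $\phi$ in Lemma \ref{main}(ii) vanishes a.e.\ outside $\Omega(t)$. Lemma \ref{K} and \eqref{rc} then give $|d(t)-d_B|\le Cu(t)$ for a.e.\ $t$, which proves (D3). The identity $n(t)=\chi_{\Omega(t)}$ and the rest of \eqref{geo} are contained in Lemmas \ref{por} and \ref{pr}.

Finally, by Lemma \ref{main}(i), $\partial\Omega_k(t)$ eventually lies in any neighborhood of $\partial\Omega(t)$. Conversely, suppose $\partial\Omega(t)=\partial\overline{\Omega(t)}$. Every ball centered on $\partial\Omega(t)$ then meets both $\Omega(t)$ and the complement of $\overline{\Omega(t)}$. For large $k$ it meets both $\Omega_k(t)$ and its complement, and hence it meets $\partial\Omega_k(t)$. Since $\partial\Omega(t)$ is compact, the Hausdorff convergence follows.
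\end{proof}

\section{Uniqueness and proof of Theorem \ref{th3}}

We measure the distance between two solutions by the time that each tumor needs to cover the other, and we show that any bound on this delay can be halved. The argument is in the spirit of Bressan's uniqueness theorem for discontinuous differential equations \cite{B}. Here the role of bounded variation is played by the monotonicity of $u_A$ in $A$. The use of the time integral of the pressure goes back to \cite{EJ}.

\begin{lem}\label{gr}
Let $A$ be a bounded open set, let $0\le\omega\le u_A$, and put $\kappa=\|\Gr_A\omega\|_\infty$. Then $\Gr_A\omega\le2\sqrt\kappa\,u_A$.
\end{lem}

\begin{proof}
We may assume $\ve=\sqrt\kappa>0$. Let $E=\{u_A>\ve\}$. Since $\omega\le\ve$ outside $E$, we have $\Gr_A(\omega\chi_{A\setminus E})\le\ve u_A$. The function $\zeta=(\Gr_A(\omega\chi_E)-\ve u_A)^+$ vanishes on $E$, because $\ve u_A>\kappa$ there. Hence
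\[
\int|\nabla\zeta|^2=\int(\omega\chi_E-\ve)\zeta\le0,
\]
and $\Gr_A(\omega\chi_E)\le\ve u_A$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take two well-mixed solutions that satisfy \eqref{pos} with the same $g_*$, and mark the second with a tilde. By Lemmas \ref{nut}, \ref{por} and \ref{pr}, the set $\Omega(t)$ determines $d(t)$, $R(t)$ and $v(t)$ for a.e.\ $t$. It is thus enough to show $w=\tilde w$.

Let $t_0$ be the largest time such that $w=\tilde w$ on $[0,t_0]$, and suppose $t_0<T$. Set
\[
A(t)=\Omega(t)\cup\tilde\Omega(t),\qquad I(t)=\Omega(t)\cap\tilde\Omega(t),\qquad\chi_0=\chi_{\Omega(t_0)} .
\]
Define $F(t)=\chi_{\Omega_0}-1+\int_0^tR\,ds$, and likewise $\tilde F$. Then $F(t_0)=\tilde F(t_0)$, and \eqref{tot} reads
\begin{equation}\label{ob}
-\Delta w(t)=F(t)+1-\chi_{\Omega(t)} .
\end{equation}

The functions $u(t)$ and $\tilde u(t)$ may jump at $t_0$. We first show that they jump to the same value.

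\begin{clm}\label{c1}
The function $\phi=\lim_{t\downarrow t_0}u_{A(t)}$ satisfies $\phi\le u_{I(t)}$ for all $t>t_0$.
\end{clm}

We have $0\le\phi\in H^1(\RN)$ and $-\Delta\phi\le1$. The volumes $|\Omega(t)|=\int n(t)$ and $|\tilde\Omega(t)|$ are continuous in $t$, so $\phi=0$ a.e.\ outside $\Omega(t_0)$. Applying Lemma \ref{K} to both solutions, we obtain
\[
g_*(t-t_0)\phi\le\min\{w(t),\tilde w(t)\}\in H_0^1(I(t)).
\]
Thus $\phi\in H_0^1(I(t))$, and the claim follows.

Let $0<h<T-t_0$. For $t_0<t\le t_0+h$ put
\[
\omega(t)=u_{A(t)}-\phi,\qquad m(t)=\max\{w(t),\tilde w(t)\}.
\]
Note that $A(t)=\{m(t)>0\}$.

\begin{clm}\label{c2}
There is $\ve(h)$, tending to $0$ as $h\to0$, such that for $t_0<t\le t_0+h$
\begin{align}
m(t)&\le\Gr_{A(t)}\max\{F(t),\tilde F(t)\},\label{u1}\\
\Gr_{A(t)}\big(1-\chi_0+\omega(t)\big)&\le\ve(h)\,u_{A(t)} .\label{u2}
\end{align}
\end{clm}

At each point of $A(t)$ the larger of $w,\tilde w$ is positive. By \eqref{ob} and Kato's inequality,
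\[
-\Delta m(t)\le\max\{F(t),\tilde F(t)\}\le F(t_0)+Mh\quad\text{in }A(t).
\]
Since $m(t)\in H_0^1(A(t))$, this gives \eqref{u1}. Subtracting \eqref{ob} at time $t_0$, we also get
\[
-\Delta\big(m(t)-w(t_0)\big)\le Mh-(1-\chi_0)\quad\text{in }A(t).
\]
The function $m(t)-w(t_0)$ is non-negative and lies in $H_0^1(A(t))$. Hence
\[
\Gr_{A(t)}(1-\chi_0)\le Mh\,u_{A(t)} .
\]
Next, $0\le\omega(t)\le u_{A(t)}$. If $B$ is a ball containing $A(T)$, then
\[
\|\Gr_{A(t)}\omega(t)\|_\infty\le\|\Gr_B\,\omega(t_0+h)\|_\infty\le C\|\omega(t_0+h)\|_{L^N}.
\]
The last norm tends to $0$ by dominated convergence. Lemma \ref{gr} completes the proof of \eqref{u2}.

For $0<\delta\le h$ consider the statement
\[
(P_\delta):\qquad A(t)\subset I(t+\delta)\quad\text{whenever }t_0\le t\le t_0+h-\delta .
\]
Statement $(P_h)$ is true, because $A(t_0)=I(t_0)$.

\begin{clm}\label{c3}
If $h$ is small enough, then $(P_\delta)$ implies $(P_{\delta/2})$ for every $\delta\in(0,h]$.
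\end{clm}

Assume $(P_\delta)$ and let $t_0<t\le t_0+h$. If $t-t_0>\delta$, we use $u_{A(s)}\le u_{I(s+\delta)}$ and Claim \ref{c1} to get
\begin{equation}\label{tel}
\int_{t_0}^t\big(u_{A(s)}-u_{I(s)}\big)ds\le\int_{t-\delta}^tu_{A(s)}\,ds-\int_{t_0}^{t_0+\delta}u_{I(s)}\,ds\le\delta\,\omega(t).
\end{equation}
If $t-t_0\le\delta$, the same bound follows directly from Claim \ref{c1}. In the same way,
\begin{equation}\label{tel2}
\int_{t_0}^t\big(\chi_{A(s)}-\chi_{I(s)}\big)ds\le\delta(1-\chi_0).
\end{equation}

Because the solutions are well mixed, $d(s)$ and $\tilde d(s)$ solve the same equation $-\Delta d=a\eta(s)-\psi(d)$ on different sets. Compare each of them with the solution on $I(s)$ by means of \eqref{n1}. Since $G$ is Lipschitz on $[0,L]$, we find
\[
|R-\tilde R|(s)\le M\big(\chi_{A(s)}-\chi_{I(s)}\big)+C\big(u_{A(s)}-u_{I(s)}\big).
\]
By \eqref{tel} and \eqref{tel2},
\[
|F(t)-\tilde F(t)|\le C\delta\big(1-\chi_0+\omega(t)\big).
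\]

Now suppose also that $t+\delta/2\le t_0+h$. By \eqref{pos}, $F(t+\delta/2)\ge F(t)+\frac12g_*\delta\chi_0$. Consequently,
\[
F(t+\delta/2)-\max\{F(t),\tilde F(t)\}\ge\delta\left[\frac{g_*}2-C_2\big(1-\chi_0+\omega(t)\big)\right],
\]
with $C_2$ independent of $h$, $\delta$ and $t$. By \eqref{ob}, the non-negative function $w(t+\delta/2)$ satisfies $-\Delta w(t+\delta/2)\ge F(t+\delta/2)$ in all of $\RN$. It is therefore at least $\Gr_{A(t)}F(t+\delta/2)$. Claim \ref{c2} now gives
\[
w(t+\delta/2)-m(t)\ge\delta\left(\frac{g_*}2-C_2\,\ve(h)\right)u_{A(t)}\ge0,
\]
provided that $C_2\ve(h)\le g_*/2$. Hence $A(t)\subset\Omega(t+\delta/2)$. By symmetry, $A(t)\subset\tilde\Omega(t+\delta/2)$. The case $t=t_0$ is trivial, so the claim is proved.

Fix such an $h$. By iteration, $A(t)\subset I(t')$ whenever $t_0\le t<t'\le t_0+h$. The continuity of $w$ and $\tilde w$ gives $A(t')=\bigcup_{t<t'}A(t)$. Thus $\Omega(t')=\tilde\Omega(t')$ for all $t'\le t_0+h$, and then $w=\tilde w$ on $[0,t_0+h]$. This contradicts the choice of $t_0$ and proves uniqueness.

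For existence, let $n$ solve $\pt n-\Delta\vp_\gamma(n)=(G(d^0)-D\eta(t))n$, as in Lemma \ref{pme}. Then $n_1=(1-\eta)n$ and $n_2=\eta n$ solve the cell equations with nutrient $d^0$. Using these solutions in place of Claim \ref{fro}, the proof of Theorem \ref{th1} yields a well-mixed weak solution for each finite $\gamma$.

Under (H4), testing \eqref{e3} with $(d_--d)^+$ shows that every well-mixed solution has $d\ge d_-$. Hence \eqref{pos} holds with $g_*$ independent of $\gamma$. Every limit given by Theorem \ref{th2} is then a well-mixed weak solution that satisfies \eqref{pos}. There is only one such solution, so the whole family converges.
\end{proof}

\end{document}
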